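\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\vp}{\varphi}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\bk}{{\bf k}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large\bf Moduli Space Potentials for $F$-Term non-Abelian\\[2mm]
Flux Tubes: Second Order and Arbitrary Flux}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study strings in ${\mathcal N}=2$ U($N$) supersymmetric QCD in which squark
condensation is driven by a mass $\mu$ for the adjoint field. The potential on the
world sheet of one such string was proposed by Shifman and Yung and later derived to
first order in $\mu$. We obtain the classical potential for any number of strings,
keeping all terms of second order in $\mu$ and the quark mass differences. For
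$N_f=N$ and equal U(1) and SU($N$) adjoint masses it is given in closed form by the
Killing vectors and moment maps of flavor rotations and of {\em spatial} rotations.
For U($N$)-symmetric couplings the tension of the string with winding numbers $k_P$
is shifted by $-\frac{\pi}{2}g^2|\mu|^2\sum k_P^2$, and the force between two equally
oriented strings is fixed by the Samols metric. For these couplings we prove a lower
bound on the potential for every $N$, $N_f$ and flux. At $N_f=N$, or for equal quark
masses, it is attained by putting all the flux into one axially symmetric tube.
Finally, we show that the potential proposed for generic single-trace superpotentials
misses a term which vanishes in the vacua but shifts the world-sheet masses, and we
calculate this term.
\end{abstract}

\newpage

\section{Introduction}

Non-Abelian strings were found in ${\mathcal N}=2$ QCD with the gauge group U($N$)
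and a Fayet--Iliopoulos (FI) term \cite{HT1,ABEKY,SYmon,HT2}. The FI term need not be
put in by hand. If the quarks have a common mass $m$, the superpotential
$\mu\,\Tr\Phi^2$ induces an $F$-term $\xi=2\mu m$, and to leading order in $\mu$ the
strings remain BPS saturated \cite{HSZ,VY}. Quark mass differences $\Delta m$ and
higher orders in $\mu$ lift their moduli.

Shifman and Yung \cite{SY} described this effect for a single string by adding to the
${\mathcal N}=(2,2)$ gauged sigma model the potential
\begin{equation}
V_{1+1}(\sigma)=4\pi\Big|\sqrt{\tfrac2N}\,\mu_1 m-\mu_2\,(\sqrt2\sigma+m)\Big| .
\label{SYpot}
\end{equation}
Here $\mu_1$ and $\mu_2$ refer to the U(1) and SU($N$) adjoint fields, and $\sigma$ is
the scalar of the two-dimensional vector multiplet. For a generic single-trace
superpotential $\cw$ they proposed
\begin{equation}
V_{1+1}(\sigma)=2\pi\sqrt2\,|\cw'(\sigma)| .
\label{SYgen}
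\end{equation}
Both formulas were obtained by matching the $N$ string tensions, under the assumption
that there is no further term vanishing in the $N$ vacua. Bolokhov, Shifman and Yung
\cite{BSY} then derived (\ref{SYpot}) from the bulk, for one string with $N_f=N$ and
to linear order in $\mu\,\Delta m$. It remains the working formula at small $\mu$
\cite{SY14,GIY,IVY}; the limit of large $\mu$ was treated in \cite{IY1}.

Less is known at order $\mu^2$. The Abelian strings become of type I \cite{VY}, and
the shift of their tension was computed numerically in \cite{Hou} and estimated in
\cite{ABE}. Auzzi, Eto and Vinci \cite{AEV} studied two strings in the U(2) theory,
numerically at zero separation and asymptotically at large separation. They found
evidence that the energy is lowest when the strings coincide. Ievlev and Yung
\cite{IY2} showed that a wide semilocal string tends to shrink.

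In this paper we calculate the classical potential on the whole moduli space of $k$
strings, including all terms of order $\Delta m^2/g^2$, $\mu\,\Delta m$ and
$g^2\mu^2$. The general answer is Eq.~(\ref{master}). When $N_f=N$ and the U(1) and
SU($N$) adjoint fields have the same physical mass $M=g_2^2\mu_2>0$, it becomes
\begin{equation}
V=2\pi k\xi+\Big|K_R+\frac M2\,K_{\rm rot}\Big|^2+|K_I|^2+MH-\frac{M^2}{4}\,J .
\label{main}
\end{equation}
The Killing vectors $K_R$ and $K_I$ are the flavor rotations generated by the real and
imaginary parts of the quark masses, and $K_{\rm rot}$ rotates the plane transverse to
the strings. The functions $H$ and $J$ are the moment maps of $K_R$ and $K_{\rm rot}$.
At $M=0$ this is the twisted-mass potential of \cite{HT2}. For $k=1$ the term linear
in $M$ is the result of \cite{SY,BSY}.

For U($N$)-symmetric couplings, the string in which the $P$-th squark winds $k_P$ times
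has the tension
\begin{equation}
T=4\pi\sum_{P=1}^N k_P\,|\mu\, m_P|-\frac{\pi}{2}\,g^2|\mu|^2\sum_{P=1}^N k_P^2 .
\label{tenintro}
\end{equation}
We prove that at $N_f=N$ the smallest of these values with $\sum k_P=k$ is the absolute
minimum of the potential. This establishes, at weak deformation and symmetric
couplings but for all $N$ and $k$, the picture suggested in \cite{AEV}. We also find
that the assumption behind (\ref{SYgen}) fails for a cubic superpotential.

Some of our tools come from earlier work. The adjoint profile induced by quark masses
is that of \cite{SYmon,BSY}, and its interpretation as a compensating gauge
transformation is due to Hanany and Tong \cite{HT2}. The Abelian version of our
equation for the $\mu$-induced profile also arises for Maxwell--Chern--Simons
vortices, where it was solved by Kim and Lee \cite{KL}. Those vortices stay BPS
saturated and no static potential is generated; a potential $|K_{\rm rot}|^2$ was
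added there by hand.

The plan is as follows. Section~\ref{bulk} describes the bulk theory, and in
Sect.~\ref{integ} we integrate out the adjoint field. String tensions are calculated
in Sect.~\ref{tensions} and the world-sheet potential in Sect.~\ref{ws}.
Section~\ref{lightest} locates its minimum. Section~\ref{generic} treats generic
superpotentials, and Sect.~\ref{concl} contains our conclusions. The inequalities used
in Sect.~\ref{lightest} are proved in Appendices A and B.

\section{Bulk theory}
\label{bulk}

We use the model of \cite{SY}. The gauge group is U($N$), with the couplings $g_1$ and
$g_2$ for the U(1) and SU($N$) factors. The squarks form an $N\times N_f$ matrix $q$
and an $N_f\times N$ matrix $\tilde q$, with masses $m_A$ and $N_f\ge N$. The adjoint
scalar is $\Phi=\frac12a+T^aa^a$, and ${\mathcal N}=2$ supersymmetry is broken by a
gauge-invariant superpotential $\cw(\Phi)$. We work in the vacuum in which the first
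$N$ flavors condense and denote their average mass by $m$.

It is convenient to define two linear operators on $N\times N$ matrices. The operator
$G$ multiplies the trace part by $e_1^2\equiv Ng_1^2/2$ and the traceless part by
$g_2^2$. The operator $\hat\mu$ multiplies them by $\sqrt{2/N}\,\mu_1$ and $\mu_2$,
respectively. The mass deformation is then $\cw=\Tr(\Phi\,\hat\mu\Phi)$. We call the
couplings U($N$)-symmetric if $G=g^2$ and $\hat\mu=\mu$ are numbers.

Let us separate the common mass,
\begin{equation}
-\sqrt2\,\Phi=m+X,\qquad \Delta={\rm diag}(m_A-m),\qquad
-\sqrt2\,\frac{\partial\cw}{\partial\Phi}=\xi+\eta(X),
\end{equation}
where $\eta(0)=0$. A phase rotation of $\tilde q$ makes $\xi$ positive. For the mass
deformation
\begin{equation}
\xi=2\sqrt{\tfrac2N}\,\mu_1m,\qquad \eta(X)=2\hat\mu X ,
\end{equation}
and the squark condensates are set by $\xi_P=\xi+2\mu_2(m_P-m)$.

We write $\la Y,Z\ra=\int d^2x\,\Tr Y^\dagger Z$, $\|Y\|^2=\la Y,Y\ra$ and
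$\|Y\|_G^2=\la Y,GY\ra$. Integrals run over the transverse plane, with polar
coordinates $r,\theta$, unless indicated otherwise. With $D_i=\partial_i-iA_i$ and
$B=F_{12}$, the energy per unit length of a static configuration is
\begin{align}
T={}&\|B\|^2_{G^{-1}}+\|D_iq\|^2+\|D_i\tilde q\|^2
+\tfrac14\|2q\tilde q-\xi-\eta(X)\|_G^2\nonumber\\
&+\tfrac14\big\|qq^\dagger-\tilde q^\dagger\tilde q+g_2^{-2}[X,X^\dagger]\big\|_G^2
\nonumber\\
&+\|D_iX\|^2_{G^{-1}}+\|Xq-q\Delta\|^2+\|\tilde qX-\Delta\tilde q\|^2 .
\label{energy}
\end{align}

At $\Delta=\eta=0$ the minima with the flux $\int\Tr B=2\pi k>0$ are the BPS strings.
They have the tension $2\pi k\xi$ and obey $X=0$, $q=\tilde q^\dagger=\vp/\sqrt2$ and
\begin{equation}
(D_1+iD_2)\,\vp=0,\qquad G^{-1}B=\tfrac12(\xi-S),\qquad S\equiv\vp\vp^\dagger .
\label{bps}
\end{equation}
We will need the following standard facts, reviewed in \cite{Erev}. The matrix $\vp$
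has rank $N$ except at finitely many points. For $N_f=N$ the fields $D_i\vp$ and $B$
decay exponentially, while for $N_f>N$ they are $O(r^{-2})$ and $O(r^{-4})$. The first
equation in (\ref{bps}) implies
\begin{equation}
D_\theta\vp=irD_r\vp,\qquad D_iD_i\vp=-B\vp .
\label{conseq}
\end{equation}

\section{Integrating out the adjoint field}
\label{integ}

A world-sheet description requires the deformation to be small compared to the inverse
thickness of the string,
\begin{equation}
\epsilon\sim\frac{\max\,(|\Delta m|,\ g^2|\mu|)}{g\sqrt\xi}\ll1 .
\end{equation}
We keep $k$ fixed and assume nothing about the ratio $g^2\mu/\Delta m$. To organize the
expansion for any superpotential, replace $\Delta\to\epsilon\Delta$ and
$\eta(X)\to\epsilon^2\eta(X/\epsilon)$ at fixed $\xi$, and rescale $X\to\epsilon X$.
Then (\ref{energy}) is exactly of the form $T_0+\epsilon^2T_2+\epsilon^4T_4$, where
$T_0$ does not contain $X$ and is minimized by (\ref{bps}).

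The gauge and squark fields are therefore displaced from a BPS solution by
$O(\epsilon^2)$. Since $T_0$ is stationary, this changes the energy by
$O(\epsilon^4)$. The displacement includes the shift of the vacuum, but the associated
surface term vanishes because $rD_r\vp\to0$. Hence the potential at order $\epsilon^2$
is $T_2$, evaluated on the BPS solution and extremized over $X$. Redefinitions of the
moduli of order $\epsilon^2$ do not affect it.

We now set $\epsilon=1$ and write $X=X_R+iX_I$, $\Delta=\Delta_R+i\Delta_I$ with
Hermitian components. The cross term in the first line of (\ref{energy}) is
$\frac12\re\la\xi-S,G\eta\ra=\re\la B,\eta\ra$. Thus
\begin{equation}
T_2=\sum_{s=R,I}\Big(\|D_iX_s\|^2_{G^{-1}}+\|X_s\vp-\vp\Delta_s\|^2\Big)
+\re\!\int\Tr B\,\eta(X) .
\label{T2}
\end{equation}
The quadratic form in (\ref{T2}) belongs to the operator
\begin{equation}
LY=-G^{-1}D_iD_iY+\tfrac12\{S,Y\} .
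\end{equation}
It is positive and commutes with Hermitian conjugation. It is invertible, since
$S\to\xi$ at infinity. Let $X_\Delta$ be the bounded solution of
\begin{equation}
LX_\Delta=\vp\Delta\vp^\dagger ,
\label{XD}
\end{equation}
and let $V_\Delta\ge0$ be the value of the sum in (\ref{T2}) at $X=X_\Delta$. This is
the twisted-mass potential of the undeformed theory. Putting $X=X_\Delta+Y$ we get
\begin{equation}
V=2\pi k\xi+V_\Delta+\mathop{\rm ext}_Y
\Big[\la Y,LY\ra+\re\!\int\Tr B\,\eta(X_\Delta+Y)\Big],
\label{general}
\end{equation}
where the relevant extremum is the one with $Y\to0$ as $\eta\to0$.

For the mass deformation $\eta$ is linear. The extremum is then the minimum at
$Y=-L^{-1}(\hat\mu B)^\dagger$, and
\begin{equation}
V=2\pi k\xi+V_\Delta+2\,\re\!\int\Tr\big(X_\Delta\,\hat\mu B\big)
-\la\hat\mu B,L^{-1}\hat\mu B\ra .
\label{master}
\end{equation}
This holds for all $N$, $N_f$, $k$, $g_{1,2}$ and $\mu_{1,2}$. Here and below
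corrections of order $\xi\epsilon^4$ are omitted.\footnote{For $N_f>N$ the metric and
$V_\Delta$ contain the familiar infrared logarithm \cite{SVY}, and the error estimate is
understood up to such logarithms. The two $\mu$-dependent terms in (\ref{master})
converge.} Note that $|\xi_P|-\re\xi_P$ is itself of this order. For the same reason
the absolute value in (\ref{SYpot}) can be replaced by the real part.

\section{Tensions of composite strings}
\label{tensions}

Consider the axially symmetric diagonal solutions of (\ref{bps}), with the winding
numbers $\bk={\rm diag}(k_1,\dots,k_N)$ and no extra flavors excited. The $Z_N$ strings
correspond to $k=\Tr\bk=1$. Define the diagonal matrix $\chi(r)=\bk-A_\theta$, so that
$\chi(0)=\bk$ and $\chi(\infty)=0$. Then
\begin{equation}
\chi'=-rB,\qquad rS'=2\chi S ,
\end{equation}
where the second equation follows from (\ref{conseq}). Using (\ref{bps}) we find
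\begin{equation}
L\chi=\frac1r\,\big(r^2G^{-1}B\big)'+S\chi
=2G^{-1}B-\frac r2\,S'+S\chi=2G^{-1}B .
\label{Lchi}
\end{equation}
The gauge profile thus solves the equation for the adjoint field, as it does in the
Abelian problem of \cite{KL}. Moreover, let $\hat\nu$ be any operator which multiplies
the trace and traceless parts by constants. Then we encounter a total derivative,
\begin{equation}
\la G^{-1}B,L^{-1}\hat\nu B\ra=\tfrac12\la\chi,\hat\nu B\ra
=-\pi\int_0^\infty\! dr\,\Tr(\chi\,\hat\nu\chi')=\frac\pi2\,\Tr(\bk\,\hat\nu\bk) .
\label{overlap}
\end{equation}

For these strings $X_\Delta={\rm diag}(m_P-m)$ is constant and $V_\Delta=0$. Let us
decompose
\begin{equation}
\hat\mu=MG^{-1}+\hat\nu,\qquad M=\frac{\Tr(\bk\,\hat\mu\bk)}{\Tr(\bk\,G^{-1}\bk)} .
\end{equation}
Then $\Tr(\bk\,\hat\nu\bk)=0$, and by (\ref{overlap}) the two parts do not mix in the
last term of (\ref{master}). Since $\int B=2\pi\bk$, we arrive at
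\begin{equation}
T_{\bk}=2\pi\sum_Pk_P|\xi_P|
-\frac\pi2\,\frac{|\Tr(\bk\,\hat\mu\bk)|^2}{\Tr(\bk\,G^{-1}\bk)}
-\la\hat\nu B,L^{-1}\hat\nu B\ra .
\label{tengen}
\end{equation}
The last term can only lower the tension. It is quadratic in the difference between the
physical masses of the U(1) and SU($N$) adjoint fields, and vanishes if
\begin{equation}
\sqrt{\tfrac N2}\,g_1^2\mu_1=g_2^2\mu_2= M .
\label{equalM}
\end{equation}
In this case no profile function survives,
\begin{equation}
T_{\bk}=2\pi\sum_Pk_P|\xi_P|-\frac\pi2\,|M|^2
\left[\frac1{g_2^2}\sum_Pk_P^2+\frac{k^2}{N}\Big(\frac1{e_1^2}-\frac1{g_2^2}\Big)\right].
\label{ten}
\end{equation}
For U($N$)-symmetric couplings this is (\ref{tenintro}).\footnote{The case $N=k=1$,
$g^2=2$ was computed numerically in \cite{Hou}, with the result
$-2\sqrt2\,\pi\mu^2\times0.68$. Equation (\ref{ten}) gives $1/(2\sqrt2)\approx0.354$ in
place of $0.68$. In the dimensionless variables of \cite{Hou} this number is the
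flux-weighted average of the solution of Eq.~(17) of that paper. By (\ref{Lchi}) the
solution is $\chi/\sqrt2$, and by (\ref{overlap}) the average of $\chi$ is $1/2$.}

For example, in the U(2) theory with equal quark masses
\begin{equation}
T_{(2,0)}-T_{(1,1)}=-\frac{\pi|M|^2}{g_2^2},\qquad
T_{(1,1)}-2T_{(1,0)}=\frac\pi2\,|M|^2\Big(\frac1{g_2^2}-\frac1{g_1^2}\Big).
\end{equation}
The second difference can have either sign. Both signs were seen numerically in
\cite{AEV}, where $\mu_1$ and $\mu_2$ were varied independently.

\section{World-sheet potential}
\label{ws}

In this section $N_f=N$.

\subsection{One string}
\label{one}

We first recover the known linear term, for arbitrary $g_{1,2}$ and $\mu_{1,2}$. The
orientation of the string is a unit vector $n$, and we write
$\la\Delta\ra=n^\dagger\Delta\,n$. In a flavor basis whose first vector is $n$ we have
$\vp={\rm diag}(\phi_1e^{i\theta},\phi_2,\dots,\phi_2)$ and $\int B=2\pi\,nn^\dagger$.
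The solution of (\ref{XD}) is \cite{SYmon,BSY}
\begin{equation}
\Delta=\begin{pmatrix}\la\Delta\ra&b\\ \tilde b&\Delta'\end{pmatrix},\qquad
X_\Delta=\begin{pmatrix}\la\Delta\ra&we^{i\theta}\,b\\
we^{-i\theta}\,\tilde b&\Delta'\end{pmatrix},\qquad w=\frac{\phi_1}{\phi_2} .
\label{profile}
\end{equation}
Indeed, the diagonal blocks are covariantly constant and commute with $\vp$. The upper
block $Z=\vp\,b\,\vp^{-1}$ is traceless and is annihilated by $D_1+iD_2$. Hence
$-G^{-1}D_iD_iZ=g_2^{-2}[B,Z]=-\frac12[S,Z]$, which gives
$LZ=ZS=\vp\,b\,\vp^\dagger$. The lower block follows by conjugation.

By (\ref{XD}), each Hermitian component of $\Delta$ contributes to $V_\Delta$ the amount
$$
\int\Tr\big(\vp\Delta_s^2\vp^\dagger-X_s\vp\Delta_s\vp^\dagger\big)
=|b_s|^2\int(\phi_2^2-\phi_1^2)=\frac{4\pi}{g_2^2}\,|b_s|^2 .
$$
Only the diagonal blocks of $X_\Delta$ enter the third term of (\ref{master}). As
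$\Tr\Delta=0$, we obtain
\begin{equation}
V=2\pi\xi+\frac{4\pi}{g_2^2}\Big(\la\Delta^\dagger\Delta\ra-|\la\Delta\ra|^2\Big)
+4\pi\,\re\big(\mu_2\la\Delta\ra\big)-C .
\label{Vone}
\end{equation}
The constant $C=\la\hat\mu B,L^{-1}\hat\mu B\ra$ is read off from (\ref{tengen}).

In the gauged formulation (\ref{SYpot}) is accompanied by the term
$(4\pi/g_2^2)\sum_P|\sqrt2\sigma+m_P|^2|n^P|^2$. Eliminating $\sigma$ gives
$\sqrt2\sigma+m=-\la\Delta\ra+g_2^2\bar\mu_2/2$, and one finds (\ref{Vone}) with $C$
replaced by $\pi g_2^2|\mu_2|^2$. Thus (\ref{SYpot}) becomes correct at second order
once the constant $\pi g_2^2|\mu_2|^2-C$ is added. For U($N$)-symmetric couplings this
constant is $\frac\pi2g^2|\mu|^2$.

\subsection{Any number of strings}

For $k>1$ the last term in (\ref{master}) depends on the positions and orientations of
the strings, and the background is not known explicitly. Nevertheless, the potential
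can be found if (\ref{equalM}) holds, i.e. $\hat\mu=MG^{-1}$. A common phase rotation
of $\Phi$ and $m_A$ at fixed $\xi$ allows us to take $M>0$.

A tangent vector $K$ to the moduli space is a solution $(\delta A_i,\delta\vp)$ of the
linearized equations (\ref{bps}), modulo gauge transformations. Its norm, which gives
the kinetic energy on the world sheet, is
\begin{equation}
|K|^2=\min_{Y=Y^\dagger}\Big(\|\delta A_i+D_iY\|^2_{G^{-1}}+\|\delta\vp+iY\vp\|^2\Big).
\label{metric}
\end{equation}
The flavor rotations and the covariantized spatial rotation are
\begin{equation}
K_s=(0,\,-i\vp\Delta_s),\qquad K_{\rm rot}=(-x_iB,\ D_\theta\vp) .
\end{equation}
The last term in (\ref{T2}) is now $2M\int\Tr X_R\,G^{-1}B$. It does not contain $X_I$,
so minimization over $X_I$ gives $|K_I|^2$.

To deal with $X_R$ we show that its source completes a square. Consider\footnote{The
combination of $D_iX$ and $x_iB$ below is familiar from gauge theories in the
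$\Omega$-background \cite{NO}.}
\begin{equation}
{\mathcal Q}=\Big\|D_iX_R-\frac M2\,x_iB\Big\|^2_{G^{-1}}
+\Big\|X_R\vp-\vp\Delta_R+\frac M2\,rD_r\vp\Big\|^2 .
\end{equation}
By (\ref{conseq}) and (\ref{metric}), the minimum of ${\mathcal Q}$ over $X_R$ is
$|K_R+\frac M2K_{\rm rot}|^2$. The terms of order $M^0$ in ${\mathcal Q}$ are those in
(\ref{T2}). In the first square, the term linear in $M$ is
\begin{equation}
-M\!\int\Tr (rD_rX_R)\,G^{-1}B
=2M\!\int\Tr X_R\,G^{-1}B-\frac M2\int\Tr X_R\,rD_rS ,
\label{cross1}
\end{equation}
where we integrated by parts and used (\ref{bps}). In the second square it is
\begin{equation}
\frac M2\int\Tr X_R\,rD_rS-\frac M2\int r\partial_r\Tr(\Delta_R\,\vp^\dagger\vp)
=\frac M2\int\Tr X_R\,rD_rS-MH ,
\label{cross2}
\end{equation}
with
\begin{equation}
H=\int\Tr\Delta_R\,(\xi-\vp^\dagger\vp) .
\end{equation}
The terms with $D_rS$ cancel between (\ref{cross1}) and (\ref{cross2}), and the
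remaining term with $X_R$ is precisely the source in (\ref{T2}). Finally, the term of
order $M^2$ is $M^2J/4$, where
\begin{equation}
J=\int r^2\,\Tr\big(B\,G^{-1}B+D_r\vp\,D_r\vp^\dagger\big)=\frac12\int r^2\,{\mathcal E}
\end{equation}
and ${\mathcal E}$ is the energy density of the BPS solution. The part of $T_2$ that
contains $X_R$ and $\Delta_R$ therefore equals ${\mathcal Q}+MH-M^2J/4$. Minimizing it
we obtain (\ref{main}).

It remains to identify $H$ and $J$. Let $\delta$ be a zero mode orthogonal to gauge
transformations and $(\,\cdot\,,\cdot\,)$ the scalar product of (\ref{metric}). Denote
by ${\mathcal I}$ the complex structure of the moduli space, which multiplies
$\delta\vp$ and $\delta A_1+i\delta A_2$ by $i$. From the definition of $H$,
$$
\delta H=-2\,\re\la\vp\Delta_R,\delta\vp\ra=-2\,({\mathcal I}K_R,\delta) .
$$
On a solution of the equations of motion $\delta{\mathcal E}$ is a total derivative,
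and integration by parts gives
\begin{equation}
\delta J=-2\la x_jF_{ji},G^{-1}\delta A_i\ra-2\,\re\la rD_r\vp,\delta\vp\ra
=2\,({\mathcal I}K_{\rm rot},\delta) .
\label{moment}
\end{equation}
Thus $H$ and $J$ are, up to normalization, the moment maps of $K_R$ and $K_{\rm rot}$.
Their additive constants are fixed at the solutions of Sect.~\ref{tensions}, where
$H=4\pi\Tr(\Delta_RG^{-1}\bk)$ and $J=\la\chi,L\chi\ra=2\pi\Tr(\bk\,G^{-1}\bk)$. All
three Killing vectors vanish there, and (\ref{main}) reproduces (\ref{ten}). We
conclude that the K\"ahler geometry of the undeformed moduli space determines the
entire second-order potential.

\subsection{The force between two strings}

Take $G=g^2$, $\Delta=0$ and two strings with the same orientation, at the points
$\pm\frac12\ell e^{i\vartheta}$. This is an embedded Abelian solution. The relative
moduli space has the Samols metric $\Omega(\ell)(d\ell^2+\ell^2d\vartheta^2)$
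\cite{Samols}, with $\Omega(\infty)=\pi\xi/2$. Here $|K_{\rm rot}|^2=\ell^2\Omega$, and
(\ref{moment}) reads $dJ/d\ell=2\ell\,\Omega$. Hence
\begin{equation}
\frac{dV}{d\ell}=\frac{M^2}{4}\,\ell^2\,\frac{d\Omega}{d\ell} .
\label{force}
\end{equation}
This relation holds also when the cores overlap. By (\ref{ten}) the depth of the
potential well is $\pi g^2\mu^2$.

The coefficient in (\ref{force}) can be checked at $m_W^{-1}\ll\ell\ll M^{-1}$, where
$m_W=g\sqrt\xi$. Let the tail of one string be
$|\vp|\approx\sqrt\xi\,[1-cK_0(m_Wr)]$. Then
$\Omega\approx\frac{\pi\xi}{2}[1-4c^2K_0(m_W\ell)]$ \cite{MS}, and (\ref{force}) gives
\begin{equation}
V(\ell)-V(\infty)\approx-\frac\pi2\,\xi c^2M^2\ell^2K_0(m_W\ell) .
\label{tail}
\end{equation}
On the other hand, at $M=0$ the vector and scalar exchanges contribute
$\pm4\pi\xi c^2K_0(m_W\ell)$. At small $M$ the scalar mixes maximally with $X_R$, and
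the mass eigenvalues are $m_W\pm M/2$. The scalar exchange is then multiplied by
$\cosh(M\ell/2)$, which leads to (\ref{tail}) again.

\section{The lightest string with a given flux}
\label{lightest}

Let the couplings be U($N$)-symmetric, with $\mu>0$. We allow any $N_f\ge N$ and any
small mass differences. We claim that everywhere on the moduli space of $k$ strings
\begin{equation}
V\ \ge\ 4\pi k\mu\,\min_A\re m_A-\frac\pi2\,g^2\mu^2k^2 .
\label{bound}
\end{equation}

To see this we bound each term of (\ref{master}). First, $V_\Delta\ge0$. Next, let
$\delta_0$ be the smallest eigenvalue of $\Delta_R$. In Appendix A we show that $B\ge0$
and $(X_\Delta)_R\ge\delta_0$ as Hermitian matrices. The third term is therefore at
least $2\mu\delta_0\int\Tr B=4\pi k\mu\delta_0$. Finally, in Appendix B we prove that
every solution of (\ref{bps}) satisfies
\begin{equation}
\la B,L^{-1}B\ra\le\frac\pi2\,g^2k^2 .
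\label{ineq}
\end{equation}
Adding these estimates and using $\xi=2\mu m$ we get (\ref{bound}).

Suppose that the minimum of $\re m_A$ is reached on a condensed flavor $P$. This is
automatic if $N_f=N$ or if all masses are equal. Then, by (\ref{ten}), the bound is
saturated by the axially symmetric string with $k_P=k$. No choice of positions,
orientations or sizes gives a lower energy. The binding energy of this string with
respect to $k$ separated strings of the same kind is
\begin{equation}
kT_1-T_k=\frac\pi2\,g^2\mu^2\,k(k-1) .
\end{equation}

Appendix B also shows that (\ref{ineq}) is strict if $\vp$ has rank $N$ everywhere.
This is the case for a single semilocal string of size $\rho\neq0$. For equal masses we
thus have
\begin{equation}
V(0)=2\pi\xi-\frac\pi2\,g^2\mu^2<V(\rho)<2\pi\xi .
\end{equation}
The shrinking found in \cite{IY2} is thereby complemented by a statement valid for all
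sizes: the local string is the absolute minimum.

\section{Generic single-trace superpotentials}
\label{generic}

We now test (\ref{SYgen}). Take $N_f=N$, $k=1$ and $G=g^2$, so that $\phi_2=\sqrt\xi$
and $B=B(r)\,nn^\dagger$. To first order in $\eta$ we may put $Y=0$ in (\ref{general}),
\begin{equation}
V=2\pi\xi+V_\Delta+\re\!\int d^2x\,B(r)\;n^\dagger\eta(X_\Delta)\,n ,
\label{Vgen}
\end{equation}
with $X_\Delta$ given by (\ref{profile}). To the same accuracy
$\sqrt2\sigma+m=-\la\Delta\ra$, and (\ref{SYgen}) predicts
$2\pi\,\re\eta(\la\Delta\ra)$ for the last term. The two expressions agree if $\eta$ is
linear, and they agree in the $N$ vacua, where $b=\tilde b=0$. In general they differ.

A simple example within the class considered in \cite{SY} is
\begin{equation}
\cw=-\gamma\,\Tr\Big(m\,\Phi^2+\frac{\sqrt2}{3}\,\Phi^3\Big),\qquad
\xi=-\gamma m^2,\qquad \eta(X)=\gamma X^2 ,
\end{equation}
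with $g^2|\gamma|\ll1$. Since $n^\dagger X_\Delta^2n=\la\Delta\ra^2+w^2\,b\tilde b$ and
$b\tilde b=\la\Delta^2\ra-\la\Delta\ra^2$, we find
\begin{equation}
V=2\pi\xi+V_\Delta+2\pi\,\re\Big\{\gamma\Big[\la\Delta\ra^2
+\kappa\big(\la\Delta^2\ra-\la\Delta\ra^2\big)\Big]\Big\},
\label{cubic}
\end{equation}
where
\begin{equation}
\kappa=\frac1{2\pi}\int d^2x\,B(r)\,w^2(r) .
\end{equation}
This is a pure number determined by the Abelian BPS vortex. Because $B>0$ and $0<w<1$
for $r>0$, we have $0<\kappa<1$. Equation (\ref{SYgen}) corresponds to $\kappa=0$.

The new term changes the spectrum. Near the $P$-th vacuum let $n^Q=\zeta$ be small and
put $m_{QP}=m_Q-m_P$. Then $\la\Delta\ra=m_P-m+m_{QP}|\zeta|^2$ and
$\la\Delta^2\ra-\la\Delta\ra^2\approx m_{QP}^2|\zeta|^2$. The kinetic term is
$(4\pi/g^2)|\partial_\alpha\zeta|^2$ \cite{ABEKY,SYmon}. It is not corrected by
$\gamma$ at leading order in $\epsilon$, since $X=0$ at $\Delta=0$. The mass of $\zeta$
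is therefore
\begin{equation}
m_\zeta^2=|m_{QP}|^2+\frac{g^2}{2}\,
\re\Big\{\gamma\big[\,2(m_P-m)\,m_{QP}+\kappa\,m_{QP}^2\big]\Big\} .
\end{equation}
Its dependence on $\kappa$ shows that the term cannot be removed by a field
redefinition. For superpotentials of degree three or higher, (\ref{SYgen}) should be
replaced by (\ref{Vgen}).

\section{Conclusions}
\label{concl}

We derived from the bulk the potential on the moduli space of $F$-term strings, for
arbitrary flux and through second order in the adjoint mass and the quark mass
differences. For local strings and equal adjoint masses it has the closed form
(\ref{main}), in which the adjoint mass enters as a twisted mass for spatial rotations,
supplemented by two moment maps. We obtained the $O(\mu^2)$ tensions (\ref{ten}), the
force law (\ref{force}) and the bound (\ref{bound}). The one-string potential
(\ref{SYpot}) survives at this order up to a constant, whereas its extension
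(\ref{SYgen}) requires an additional term.

Our analysis is classical and concerns the bosonic sector. We have not computed quantum
corrections to the $O(\mu^2)$ terms, and the nonperturbative tensions of \cite{SY},
which are linear in $\mu$, are not affected. For unequal adjoint masses the last term in
(\ref{tengen}) is left as an integral, and the bound (\ref{bound}) is proved only for
U($N$)-symmetric couplings.

\appendix

\section*{Appendix A: Positivity}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

In both appendices $G=g^2$. We measure $\vp$ in units of $\sqrt\xi$ and lengths in
units of $1/(g\sqrt\xi)$. Then
\begin{equation}
f\equiv1-S=2B,\qquad \int\Tr f=4\pi k,\qquad L=-D_iD_i+\tfrac12\{S,\cdot\,\} .
\end{equation}
Let $Z$ be a Hermitian field with eigenvalues $z_a$. For a function $\psi$, in the
eigenbasis of $Z$ one has
\begin{equation}
\big(D_i\psi(Z)\big)_{ab}=\psi[z_a,z_b]\,(D_iZ)_{ab},\qquad
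\psi[z,z']=\frac{\psi(z)-\psi(z')}{z-z'} ,
\label{divided}
\end{equation}
with the derivative of $\psi$ understood at $z=z'$.

Suppose that $LZ\ge0$ and that the negative part of $Z$ tends to zero at infinity. We
claim that $Z\ge0$. For $\varepsilon>0$ the matrix
$Z_\varepsilon=\min(Z+\varepsilon,0)\le0$ has compact support, and
$Z_\varepsilon Z\ge0$. The divided differences of this function lie between 0 and 1.
Hence
\begin{equation}
0\ge\la Z_\varepsilon,LZ\ra
=\int\Tr\big(D_iZ_\varepsilon\,D_iZ+Z_\varepsilon ZS\big)\ge\|D_iZ_\varepsilon\|^2 .
\end{equation}
So $Z_\varepsilon=0$ for every $\varepsilon$, which proves the claim.

From (\ref{conseq}) we have
\begin{equation}
Lf=D_iD_iS+fS=2\,D_i\vp\,D_i\vp^\dagger\ge0 ,
\label{Lf}
\end{equation}
so that $0\le f\le1$ and $B\ge0$. It follows in turn that $L^{-1}f\ge0$. Since $L$ maps
the unit matrix to $S$, Eq.~(\ref{XD}) gives
$L\big((X_\Delta)_R-\delta_0\big)=\vp(\Delta_R-\delta_0)\vp^\dagger\ge0$. At infinity
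the eigenvalues of $(X_\Delta)_R$ are $\re(m_P-m)\ge\delta_0$. Therefore
$(X_\Delta)_R\ge\delta_0$.

\section*{Appendix B: Proof of the inequality (\ref{ineq})}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

In the present units (\ref{ineq}) reads
\begin{equation}
I\equiv\la f,L^{-1}f\ra\le2\pi k^2 .
\end{equation}
We compare the given solution with the axially symmetric vortex of flux $k$ in the
theory with $N=N_f=1$, whose quantities we mark by a star. By (\ref{Lchi}) and
(\ref{overlap}), $L_*^{-1}f_*=\chi$ and $I_*=2\pi k^2$. We follow the symmetrization
method developed for scalar equations by Talenti and V\'azquez \cite{Talenti,Vazquez}.
To apply it to matrices we treat the $N$ eigenvalues as one function on $N$ copies of
the plane.

\subsection*{B.1\quad Level lines of the eigenvalues}

Let $\lambda_a(x)\in[0,1]$ be the ordered eigenvalues of $S$; they are Lipschitz
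functions. Put $D=D_1-iD_2$ and $\Gamma=DS$. By (\ref{bps}),
$\Gamma=(D\vp)\vp^\dagger$ and $2D_i\vp D_i\vp^\dagger=(D\vp)(D\vp)^\dagger$. Where $S$
is invertible, $\vp^\dagger S^{-1}\vp$ is an orthogonal projector, so (\ref{Lf}) gives
\begin{equation}
D_iD_iS+fS\ \ge\ \Gamma S^{-1}\Gamma^\dagger .
\label{matineq}
\end{equation}
Let $h$ be smooth and nondecreasing, with $h(0)=0$ and $h'$ compactly supported in
$(0,1)$. We multiply (\ref{matineq}) by $\psi(S)$, where
$\psi(\lambda)=h(\lambda)/\lambda$, take the trace and integrate by parts. The surface
term vanishes. With the help of (\ref{divided}) and
$|\Gamma_{ab}|^2+|\Gamma_{ba}|^2=2\sum_i|(D_iS)_{ab}|^2$ we get
\begin{equation}
\int\Tr h(S)f\ \ge\ \int\sum_{a,b}
\Big(\psi[\lambda_a,\lambda_b]+\frac{\psi(\lambda_a)}{\lambda_b}\Big)|\Gamma_{ab}|^2
=\int\sum_{a,b}\frac{h[\lambda_a,\lambda_b]}{\lambda_b}\,|\Gamma_{ab}|^2 .
\end{equation}
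Every term on the right is nonnegative. We keep only those with $\lambda_a=\lambda_b$.
By first-order perturbation theory their sum equals
$\sum_ah'(\lambda_a)|\nabla\lambda_a|^2/\lambda_a$ almost everywhere. Since $h'\ge0$ is
arbitrary, the coarea formula yields, for almost all $t\in(0,1)$,
\begin{equation}
j(t)\equiv\sum_a\oint_{\lambda_a=t}|\nabla\lambda_a|\,dl\ \le\
t\,\sum_a\int_{\lambda_a>t}(1-\lambda_a) .
\label{level}
\end{equation}

\subsection*{B.2\quad Concentration of the flux}

Let $\alpha(t)$ be the sum over $a$ of the areas of the sets $\{\lambda_a<t\}$, and
$p(t)$ the sum of their perimeters. The isoperimetric inequality, applied to each set,
gives $p^2\ge4\pi\alpha$. The coarea formula and the Cauchy--Schwarz inequality give
$p^2\le j\,\alpha'$.

Let $t(s)$, $s>0$, be the nondecreasing generalized inverse of $\alpha(t)$. It is
positive because $S$ is invertible almost everywhere. Define
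\begin{equation}
y(s)=\int_s^\infty\big(1-t(s')\big)\,ds',\qquad y(0)=4\pi k,\qquad y(\infty)=0 .
\end{equation}
For almost all $t$ the sum on the right of (\ref{level}) is $y(\alpha(t))$. Thus
$4\pi\alpha\le t\,y(\alpha)\,\alpha'$. Dividing by $4\pi\alpha t$ and integrating over
$t$ we obtain
\begin{equation}
\ln\frac{t(s_2)}{t(s_1)}\ \le\ \int_{s_1}^{s_2}\frac{y(s)}{4\pi s}\,ds,
\qquad 0<s_1<s_2 .
\label{ode}
\end{equation}
For the comparison vortex $s=\pi r^2$, $t_*=S_*(r)$ and $y_*=4\pi\chi$. The relation
$rS_*'=2\chi S_*$ shows that (\ref{ode}) is then an equality.

We claim that $y\ge y_*$. Otherwise there is an interval, possibly infinite, inside
which $y<y_*$ and at both ends of which $y=y_*$. By (\ref{ode}) the ratio $t/t_*$
decreases on this interval. But $(y-y_*)'=t-t_*$ must be negative at some point of the
interval and positive at a later one, which is a contradiction. Hence
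\begin{equation}
\int_0^s(1-t)\,ds'\ \le\ \int_0^s(1-t_*)\,ds' .
\end{equation}

Now let $\Pi(x)$ be any field of orthogonal projectors with $\int\Tr\Pi=s$. In the
eigenbasis of $S$ we have $\Tr f\Pi=\sum_a(1-\lambda_a)\Pi_{aa}$ with
$0\le\Pi_{aa}\le1$. The integral of this expression is largest when the weights are
placed on the smallest values of $\lambda_a$. Therefore
\begin{equation}
\int\Tr f\,\Pi\ \le\ \int_0^s(1-t)\,ds'\ \le\ \int_{\pi r^2<s}f_*\,d^2x .
\label{conc}
\end{equation}

\subsection*{B.3\quad Symmetrization}

Since $S=1-f$, the quantity $I$ is the maximum over decaying Hermitian $Z$ of
\begin{equation}
{\mathcal F}[Z]=2\la f,Z\ra-\la Z,LZ\ra
=\int\Tr\Big[f\,(2Z+Z^2)-(D_iZ)^2-Z^2\Big] .
\end{equation}
The maximum is reached at $Z=L^{-1}f\ge0$. Let $z_a$ be the eigenvalues of this $Z$.
Define a nonincreasing radial function $\hat z$ by requiring that, for every $\tau>0$,
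the area of $\{\hat z>\tau\}$ be the sum of the areas of the sets $\{z_a>\tau\}$. Then
\begin{equation}
\int\Tr Z^2=\int\hat z^2,\qquad
\int\Tr(D_iZ)^2\ge\sum_a\int|\nabla z_a|^2\ge\int|\nabla\hat z|^2 .
\end{equation}
The last step uses the P\'olya--Szeg\H{o} inequality, which states that symmetric
decreasing rearrangement does not increase the Dirichlet integral \cite{LL}. One applies
it to the sum of the functions $\max(z_a-\varepsilon,0)$, translated so that their
compact supports are disjoint, and lets $\varepsilon\to0$.

Next, $2Z+Z^2=\int_0^\infty2(1+\tau)\,\Pi_\tau\,d\tau$, where $\Pi_\tau$ projects on
the eigenvalues $z_a>\tau$. Applying (\ref{conc}) to each $\Pi_\tau$ we get
\begin{equation}
\int\Tr f\,(2Z+Z^2)\ \le\ \int f_*\,(2\hat z+\hat z^2) .
\end{equation}
Altogether,
\begin{equation}
I={\mathcal F}[Z]\le{\mathcal F}_*[\hat z]\le I_*=2\pi k^2 ,
\end{equation}
which is the required inequality.

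Equality forces $\hat z=\chi$, the unique maximizer of ${\mathcal F}_*$. Since $\chi$
is strictly decreasing, (\ref{conc}) must then be saturated for all $s$, so $t=t_*$
almost everywhere. In particular $t(s)\to0$ as $s\to0$. This is impossible if $\vp$ has
rank $N$ at every point, because the eigenvalues of $S$ are then bounded away from zero.

\end{document}
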